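\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tD}{\widetilde{\Delta}}

\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sq}{sq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Trilogarithm relations and the depth conjecture]{Trilogarithm relations and the depth conjecture in odd weight}
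\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11G55; Secondary 19E15, 33B30}
\keywords{Multiple polylogarithms; depth conjecture; trilogarithm; functional equations}

\begin{abstract}
Goncharov's depth conjecture predicts that the weight $5$ function $I_{4,1}^+(x,y)$ satisfies, modulo $\Li_5$, the functional equations of the dilogarithm in $x$ and those of the trilogarithm in $y$.
Over an algebraically closed field of characteristic zero, we prove that the first prediction implies the second, and indeed the whole conjecture in weight $5$. More precisely, the kernel of the truncated cobracket is spanned by values of $\Li_5$ and five-term sums of $I_{4,1}^+$.
We also give explicit generators of the corresponding kernel in weight $2k+1$ and depth $k$, for every $k\ge2$.
The five-term reduction itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

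This paper determines, by explicit generators, the space of multiple polylogarithms of weight $5$ that Goncharov's depth conjecture expects to be expressible through the classical polylogarithm $\Li_5$. The same is done for the top depth in every higher odd weight.

Let $\cL(F)=\bigoplus_{n\ge1}\cL_n(F)$ be the Lie coalgebra of formal multiple polylogarithms of a field $F$ \cite{MR22,CMRR24}, and let $\cD_d\cL_n(F)$ be the span of the polylogarithms of weight $n$ and depth at most $d$. The truncated cobracket is the cobracket with the terms involving $\cL_1(F)$ removed. The depth conjecture \cite[Conjecture 7.6]{Gon01}, \cite[Conjecture 1.2]{MR22} says that an element has depth at most $d$ if and only if the $d$-th iterate of the truncated cobracket kills it. The case $d=1$ characterises classical polylogarithms, and is the step leading from multiple polylogarithms to Zagier's conjecture on the values of Dedekind zeta functions.

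Rudenko \cite{Rud23} proved the conjecture in the range $n\le 2d+1$, where the condition on the cobracket is empty. Gangl \cite{Gan16} settled weight $4$, and Goncharov and Rudenko \cite{GR18} gave a conceptual proof of his result. The reduction from depth $3$ to depth $2$ in weight $6$ is due to Matveiakin and Rudenko \cite{MR22} together with Charlton \cite{Cha24}.

Less is known in weight $5$, where the truncated cobracket is a map $\Delta\colon\cL_5\to\cL_3\otimes\cL_2$. Every element of weight $5$ can be written in terms of $\Li_5$ and the iterated integral $I_{4,1}(x,y)=I(0;x,0,0,0,y;1)$ \cite{CGR23}, and $\Delta$ sends
\[
I_{4,1}^+(x,y)=\tfrac12\bigl(I_{4,1}(x,y)+I_{4,1}(x,y^{-1})\bigr)
\]
to $\pm\Li_3(y)\otimes\Li_2(x)$. The conjecture therefore poses two problems \cite{CGR19,CGR21}: show that, modulo $\Li_5$, this function satisfies the five-term relation in $x$, and show that it satisfies the functional equations of the trilogarithm in $y$, such as Kummer's relation and Goncharov's $22$-term relation \cite{Gon95}. The known cases include the six-fold symmetries in $x$ and the inversion and three-term relations in $y$ (see \cite[Theorem 20]{CGR19} and \cite{Cha16}), as well as the five-term relation for the single value $y=1$ \cite{CGR21}.

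We do not solve the first problem, and so we fall short of proving the depth conjecture in weight $5$. What we prove is that it is the only problem: the second one, and the rest of the conjecture, follow from it.

The proof runs as follows. Section~\ref{cor} collects the properties of correlators, notably their behaviour under projective transformations and under the map $t\mapsto t^2$. In Section~\ref{three} we show that the failure of the duplication formula for an explicit lift of the weight $3$ correlator accounts for all relations of the trilogarithm. This is done by moving the points of a correlator along a line and lowering the degree of the arguments. In Section~\ref{normal} we use Rudenko's theorem to express any correlator, modulo our generators, through a lift of its cobracket. Applying this expression to both sides of the duplication formula gives a short relation in which the trilogarithm relations appear. In Section~\ref{dup} we vary its free parameters and find that these relations contribute nothing. Section~\ref{five} shortens the list of generators in weight $5$.

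We now state the results. The cross-ratio is normalised by
\[
[a,b,c,d]=\frac{(a-b)(c-d)}{(a-d)(c-b)}.
\]

\begin{thm} \label{main 1}
Let $F$ be an algebraically closed field of characteristic zero. The kernel of $\Delta\colon\cL_5(F)\to\cL_3(F)\otimes\cL_2(F)$ is spanned by the elements $\Li_5(a)$, $a\in F^\times$, and the sums
\begin{equation} \label{five sum}
\sum_{i=0}^4(-1)^i\,I_{4,1}^+\bigl([a_0,\dots,\widehat{a_i},\dots,a_4],\,y\bigr),
\end{equation}
where $a_0,\dots,a_4\in\p^1(F)$ are distinct and $y\in F^\times$.
\end{thm}

\begin{cor} \label{main cor}
For such a field $F$, the depth conjecture holds in weight $5$ if and only if the sums \eqref{five sum} are linear combinations of values of $\Li_5$. In that case $\sum_in_iI_{4,1}^+(x,y_i)$ is a linear combination of values of $\Li_5$ whenever $\sum_in_i\Li_3(y_i)=0$ in $\cL_3(F)$.
\end{cor}

Now let $n=2k+1$ with $k\ge2$. The $(k-1)$-th iterate of the truncated cobracket splits an element of weight $n$ into one piece of weight $3$ and $k-1$ pieces of weight $2$. Any Lie monomial is a combination of left-normed brackets beginning with a prescribed letter, so this iterate has the same kernel as the map
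\[
\Delta\colon\cL_n(F)\longrightarrow\cL_3(F)\otimes\cL_2(F)^{\otimes(k-1)}
\]
which splits off a factor of weight $2$ at each step. For $x_1,\dots,x_k\in F^\times$ define, in terms of the correlators recalled in Section~\ref{cor},
\begin{align*}
g(x_1,\dots,x_k)&=\Cor(\underbrace{0,\dots,0}_{k+1},1,x_1,x_1x_2,\dots,x_1\cdots x_k),\\
h(x_1;x_2,\dots,x_k)&=\frac{(-1)^{k-1}}{2^k}\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_2\cdots\varepsilon_k\,g(x_1^{\varepsilon_1},\dots,x_k^{\varepsilon_k}).
\end{align*}
Modulo lower depth, $g$ is the polylogarithm $(-1)^k\Li_{k+1;1,\dots,1}$ of \cite{MR22}. The function $h$ is invariant under inversion of its first argument, and changes sign under inversion of any other. We extend it linearly to formal sums of arguments, and write $\shuffle$ for the shuffle product of sequences.

\begin{thm} \label{main 2}
Let $F$ be an algebraically closed field of characteristic zero, let $k\ge2$ and $n=2k+1$. The kernel of $\Delta$ on $\cL_n(F)$ is spanned by $\cD_{k-1}\cL_n(F)$ and the following elements\textup:
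\begin{itemize}
\item[\textup{(a)}] $\displaystyle g(x_1,\dots,x_k)-\sum_{j=1}^k(-1)^{k-j}\,h\bigl(x_j;(x_{j-1},\dots,x_1)\shuffle(x_{j+1},\dots,x_k)\bigr)$\textup;
\item[\textup{(b)}] $h(x;z)+h(1-x;z)+h(1-x^{-1};z)-h(1;z)$, with $x\ne0,1$ and $z\in(F^\times)^{k-1}$\textup;
\item[\textup{(c)}] the five-term sums of $h$ in any one of its last $k-1$ arguments.
\end{itemize}
\end{thm}

The point of Theorem~\ref{main 2} is that no trilogarithm relation other than the elementary relation (b) occurs in the list. The map $\Delta$ is onto, by \eqref{Delta h} below; surjectivity in general is the subject of \cite{CGRR24}.

Several ingredients have antecedents. The plan of deriving a short relation for the unknown defect and then exhibiting incompatible symmetries comes from the weight $4$ argument of Goncharov and Rudenko \cite{GR18}. The reduction of $\Li_2$ and $\Li_3$ of a rational function to arguments of degree one goes back to Wojtkowiak \cite{Woj91}. Kupers, Rudenko and Sierra \cite{KRS26} prove that the $22$-term relation generates all relations in weight $3$ of their Goncharov Lie coalgebra, and our Lemma~\ref{lem line} is a weak form of the decomposition relations which present that coalgebra. We need a statement about the inductively defined group $\cL_3(F)$, and prove it directly (Theorem~\ref{thm three}).

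\section{Correlators} \label{cor}

Throughout, $K$ is a field of characteristic zero, $F$ is an algebraically closed one, and vector spaces are over $\Q$.

\subsection{The Lie coalgebra}

Let $\cW_n(K)$ be the vector space whose basis is the set of cyclic words $(x_0,\dots,x_n)$ with letters in $K$. Put
\begin{equation} \label{cobracket}
\delta(x_0,\dots,x_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}(x_j,x_{j+1},\dots,x_{j+i})\wedge(x_j,x_{j+i+1},\dots,x_{j+n}),
\end{equation}
with indices modulo $n+1$. The Lie coalgebra $\cL(K)$ is a quotient of $\cW(K)$, and the image $\Cor(w)$ of a word $w$ is called a correlator. We use the following facts from \cite[Section 2]{CMRR24} and \cite[Section 2]{MR22}.

We have $\cL_1(K)=K^\times_\Q:=K^\times\otimes\Q$, where $\Cor(x,y)$ is the class of $x-y$ for $x\ne y$, and $\Cor(x,x)=0$. For $n\ge2$, let $\cA_n(K)$ be the quotient of $\cW_n(K)$ in which words differing by an affine substitution are identified and the words $(x,y,\dots,y)$ vanish. Given a valuation of $K$, the \emph{specialisation} $\Sp(w)$ of a non-constant word is obtained by making its letters integral and not all congruent, by an affine substitution, and then reducing them. For $a\in\p^1(K)$, the map $\Sp_a\colon\cA(K(t))\to\cA(K)$ at $t=a$ commutes with $\delta$ and descends to $\cL$. By definition,
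\begin{equation} \label{relations}
\ker\bigl(\cA_n(K)\to\cL_n(K)\bigr)=\bigl\langle\Sp_aR-\Sp_bR\bigr\rangle,
\end{equation}
where $a,b\in\p^1(K)$ and $R$ runs over the elements of $\cA_n(K(t))$ whose cobracket vanishes in $\Lambda^2\cL(K(t))$. We refer to the resulting equality of specialisations as \emph{rigidity}.

For $n\geq2$, correlators satisfy $\Cor(x_n,\dots,x_0)=(-1)^{n+1}\Cor(x_0,\dots,x_n)$ and the shuffle relation
\begin{equation} \label{shuffle}
\sum_{i=1}^{n}\Cor(x_1,\dots,x_i,y,x_{i+1},\dots,x_n)=0.
\end{equation}
The space $\cD_d\cL_n(K)$ is spanned by the correlators with at most $d+1$ non-zero letters. It is preserved by specialisation.

Write $\{x\}=\Cor(0,1,x)$, which is $\Li_2(x)$ up to sign. By Suslin's theorem (see \cite[Section 2.2]{MR22}), $\cL_2(K)$ is presented by the generators $\{x\}$, $x\in K^\times$, and the relations $\{x\}+\{x^{-1}\}=0$ and
\[
\sum_{i=0}^4(-1)^i\bigl\{[a_0,\dots,\widehat{a_i},\dots,a_4]\bigr\}=0\qquad(a_i\in\p^1(K)\text{ distinct}).
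\]
The element $\{[a,b,c,d]\}$ is alternating in $a,b,c,d$, and $\{x^2\}=2\{x\}+2\{-x\}$. Finally, $\Cor(0,0,1,1)=\pm\Li_3(1)$ is non-zero in $\cL_3(\Q)$, as its Hodge realisation \cite{CMRR24} is detected by $\zeta(3)$. By specialisation it stays non-zero over any field of rational functions over $\Q$.

\subsection{Two substitutions}

We allow the letters of a word to be divisors on $\p^1(K)$. Such a word is expanded multilinearly, and \emph{the words containing the letter $\infty$ are discarded}. With this convention $\Sp_a\Cor(t,x_1,\dots,x_n)=\Cor(a,x_1,\dots,x_n)$ for all $a\in\p^1(K)$ and $n\ge2$. For $\gamma\in\mathrm{PGL}_2(K)$ and $x_i\in K$, define
\begin{align*}
\gamma_*(x_0,\dots,x_n)&=\bigl((\gamma x_0)-(\gamma\infty),\dots,(\gamma x_n)-(\gamma\infty)\bigr),\\
\sq^*(x_0^2,\dots,x_n^2)&=\frac12\sum_{\varepsilon\in\{\pm1\}^{n+1}}(\varepsilon_0x_0,\dots,\varepsilon_nx_n).
\end{align*}
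The next lemma records the familiar projective invariance and duplication formula in the form that we need.

\begin{lem} \label{lem subst}
We have $\delta\gamma_*w=(\gamma_*\wedge\gamma_*)\delta w$. For a word $w$ of weight $n\ge2$ we have $\Cor(\gamma_*w)=\Cor(w)$ and, if its letters are squares, $\Cor(\sq^*w)=\Cor(w)$.
\end{lem}

\begin{proof}
Put $b=\gamma\infty$ and $D_j=(\gamma x_j)-(b)$. For given $j$ and $i$, let $D'$ be the sequence $D_{j+1},\dots,D_{j+i}$ and let $D''$ be $D_{j+i+1},\dots,D_{j+n}$. The corresponding part of $\delta\gamma_*w$ is
\begin{multline*}
(\gamma x_j,D')\wedge(\gamma x_j,D'')-(b,D')\wedge(b,D'')\\
=(D_j,D')\wedge(D_j,D'')+(D_j,D')\wedge(b,D'')+(b,D')\wedge(D_j,D'').
\end{multline*}
Each splitting of the circle into arcs $I$ and $J$, with $|I|\ge2$ and $|J|\geq1$, contributes $(D_I)\wedge(b,D_J)$ to the second terms and $(b,D_J)\wedge(D_I)$ to the third ones. These cancel, which proves the first assertion.

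By affine invariance we may now assume $\gamma(x)=1/x$. Let $\Phi(w)$ denote either $\Cor(\gamma_*w)$ or $\Cor(\sq^*w)$. In both cases $\delta\Phi(w)=(\Phi\wedge\Phi)\delta w$. For $\sq^*$ this holds because a correlator is unchanged when all its letters change sign, so that the factor $\frac12$ can be replaced by fixing any one of the $\varepsilon_j$. In weight $1$, one checks at once that $\Phi(x,y)=\Cor(x,y)$ for $x\ne y$. The value of $\Phi(x,x)$ is irrelevant, since the two terms of \eqref{cobracket} which split off a pair of equal adjacent letters cancel.

Take the first letter of $w$ to be the variable $t$ in the first case, and $t^2$ in the second. By induction on $n$, the element $\Phi(w)-\Cor(w)$ has zero cobracket. It vanishes at $t=\infty$, hence at every point by rigidity.
\end{proof}

In particular, for $n\ge2$ and divisors $D_i$ of degree zero,
\begin{equation} \label{PGL}
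\Cor(\gamma D_0,\dots,\gamma D_n)=\Cor(D_0,\dots,D_n).
\end{equation}

\subsection{The iterated cobracket}

For $n\ge5$, let $\partial\colon\cW_n(K)\to\cW_{n-2}(K)\otimes\cL_2(K)$ be the component of $\delta$ which splits off a factor of weight $2$. By \eqref{cobracket},
\[
\partial w=\sum_{(p,q,r)}\bigl(w_r-w_p\bigr)\otimes\Cor(p,q,r).
\]
Here $(p,q,r)$ runs over the triples of consecutive letters of $w$, and $w_r$, respectively $w_p$, is obtained from $w$ by replacing the triple with its last, respectively first, letter. Thus $\Delta\Cor(w)=(\Cor\otimes1)\partial^{k-1}w$ in weight $2k+1$. Lemma~\ref{lem subst} gives
\begin{equation} \label{commute}
\partial\gamma_*=(\gamma_*\otimes1)\partial,\qquad\partial\sq^*=(\sq^*\otimes1)\partial.
\end{equation}
For the second identity, fix the sign of the letter which is kept and sum over the signs of the other two letters of the triple.

We write $0^m$ for a string of $m$ zeros.

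\begin{lem} \label{lem zeros}
Let $\mu$ be a linear map on $\cW_3(K)$ which vanishes on the words $(0,0,0,y)$, and let $k\ge1$. Then $(\mu\otimes1)\partial^{k-1}$ kills every word of weight $2k+1$ with at least $k+2$ zeros. If $y_0,\dots,y_k\in K^\times$ and $x_j=y_j/y_{j-1}$, it sends $(0^{k+1},y_0,\dots,y_k)$ to
\begin{equation} \label{formula}
\sum_{j=1}^k(-1)^{k-j}\mu(0,0,y_{j-1},y_j)\otimes\Bigl(\bigl(\{x_{j-1}\}\otimes\dots\otimes\{x_1\}\bigr)\shuffle\bigl(\{x_{j+1}\}\otimes\dots\otimes\{x_k\}\bigr)\Bigr).
\end{equation}
\end{lem}

\begin{proof}
A triple with $\Cor(p,q,r)\ne0$ contains at most one zero. So $\partial$ removes at most one zero, and the first claim follows by induction on $k$. Modulo words with $k+1$ zeros, we have
\[
\partial(0^{k+1},y_0,\dots,y_k)\equiv(0^k,y_1,\dots,y_k)\otimes\{x_1\}-(0^k,y_0,\dots,y_{k-1})\otimes\{x_k\}.
\]
Iterating this gives \eqref{formula}.
\end{proof}

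Take $\mu=\Cor$. We see that $\Delta$ kills $\cD_{k-1}\cL_{2k+1}$. The terms of \eqref{formula} with $j\ge2$ then change sign when $x_1$ is inverted, while the first term is invariant. Hence
\begin{equation} \label{Delta h}
\Delta h(x_1;x_2,\dots,x_k)=\Cor(0,0,1,x_1)\otimes\{x_2\}\otimes\dots\otimes\{x_k\}.
\end{equation}
Here we used the inversion relation for $\Cor(0,0,1,x)$, which is recalled in the next section together with the three-term relation. It follows that the elements (a), (b) and (c) lie in the kernel of $\Delta$.

\section{The weight $3$ case: Relations for the trilogarithm} \label{three}

\subsection{Lifting the correlator}

Let $\cP(K)$ be the vector space generated by symbols $[x]$, $x\in\p^1(K)$, subject to
\[
[0]=[\infty]=0,\qquad[x]=[x^{-1}],\qquad[x]+[1-x]+[1-x^{-1}]=[1].
\]
Any valuation of $K$ defines a specialisation map $\Sp[x]=[\bar x]$. All our valuations have residue characteristic zero, but they need not be discrete.

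The cobracket of $\Cor(0,0,1,x)$, viewed in $\cL_2(K)\otimes K^\times_\Q$, is $-\{x\}\otimes x$. By rigidity (specialise to $x=0$), the formula $\pi[x]=\Cor(0,0,1,x)$ therefore defines a map $\pi\colon\cP(K)\to\cL_3(K)$. It commutes with the maps $\Sp_a$. Applying the cobracket twice shows that the \emph{symbol}
\[
\cP(K)\to\Lambda^2K^\times_\Q\otimes K^\times_\Q,\qquad[x]\mapsto\bigl(x\wedge(1-x)\bigr)\otimes x,
\]
factors through $\delta\pi$. The symbol of $[1]$ is zero.

\begin{definition}
If three of $x_0,\dots,x_3\in K$ are equal, put $\lambda(x_0,\dots,x_3)=0$. Otherwise put
\[
\lambda(x_0,x_1,x_2,x_3)=[c]-[c_0]-[c_1]-[c_2]-[c_3]+[1]\in\cP(K),
\]
where $c=[x_0,x_1,x_2,x_3]$, and $c_j$ is the same cross-ratio with $x_j$ replaced by $\infty$.
\end{definition}

A rotation of the letters inverts the cross-ratio, so $\lambda$ is defined on $\cA_3(K)$. The defining relations of $\cP(K)$ give $\lambda(0,0,1,x)=[x]$, as well as
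\begin{equation} \label{dihedral}
\lambda(a,b,c,d)=\lambda(d,c,b,a),\qquad\lambda(a,b,c,d)+\lambda(b,c,a,d)+\lambda(c,a,b,d)=0.
\end{equation}
Indeed, when no three letters are equal, the last sum is $[1]-4[1]+3[1]$.

\begin{lem} \label{lem lambda}
The map $\lambda$ commutes with specialisation at any valuation, and $\pi\lambda=\Cor$.
\end{lem}

\begin{proof}
Let the $x_i$ be integral and not all congruent. If no three of them are congruent, each cross-ratio reduces to the cross-ratio of the residues. Otherwise we may assume that $x_0,x_1,x_2$ are congruent and not all equal. Then $c$ and $c_3$ have the same residue, while $c_0,c_1,c_2$ have residues $\infty,1,0$. So $\Sp\lambda(x_0,\dots,x_3)=0$, as required.

For the second claim it is now enough to treat distinct letters. We have $\Cor(x_{j+1},x_{j+2},x_{j+3})=(-1)^{j+1}\{c_j\}$, so that
\[
\delta\Cor(x_0,\dots,x_3)=\sum_{j=0}^3\Cor(x_{j+1},x_{j+2},x_{j+3})\otimes\frac{x_j-x_{j+1}}{x_j-x_{j-1}}=-\sum_{j=0}^3\{c_j\}\otimes\frac c{c_j}.
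\]
The five-term relation reads $\{c\}=\sum_j\{c_j\}$. Hence this is also the cobracket of $\pi\lambda(x_0,\dots,x_3)$. Both elements vanish as $x_0\to\infty$, and rigidity applies.
\end{proof}

\begin{definition}
For a word $w$ of weight $3$ whose letters are squares, put
\[
\rho(w)=\lambda(\sq^*w)-\lambda(w).
\]
Let $\cQ(K)\subset\cP(K)$ be the span of these \emph{duplication relations}.
\end{definition}

By Lemmas \ref{lem subst} and \ref{lem lambda}, we have $\cQ(K)\subset\ker\pi$. The map $\rho$ inherits the identities \eqref{dihedral} from $\lambda$.

\begin{lem} \label{lem Sp Q}
Specialisation at any valuation sends duplication relations to duplication relations.
\end{lem}

\begin{proof}
Let $w=(x_0^2,\dots,x_3^2)$ be non-zero. After scaling, the $x_i$ are integral and one of them is a unit. We claim that $\Sp\rho(w)=\rho(\bar x_0^2,\dots,\bar x_3^2)$. If the $x_i^2$ are not all congruent, this holds term by term by Lemma~\ref{lem lambda}. Otherwise we change signs so that the $x_i$ are congruent units. The only terms of $\rho(w)$ whose letters are all congruent add up to $\lambda(x_0,\dots,x_3)-\lambda(x_0^2,\dots,x_3^2)$. These two words have the same specialisation, because $x_i^2-x_0^2=(x_i-x_0)(x_i+x_0)$ and $x_i+x_0$ is congruent to $2x_0$. The corresponding terms of $\rho(\bar x_0^2,\dots,\bar x_3^2)$ vanish too.
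\end{proof}

\subsection{Arguments of degree one and two}

The \emph{divisor symbol} of an element of $\cP(K(t))$ is obtained from its symbol by taking the divisor of each of the three factors. To a function $m\in K(t)$ of degree one we attach the triple $T(m)=m^{-1}\{0,1,\infty\}\subset\p^1(K)$.

\begin{lem} \label{lem one}
Let $R=\sum_in_i[m_i]$, where the $m_i\in K(t)$ have degree one. Suppose that the divisor symbol of $R$ involves only points of a set $\Sigma\subset\p^1(K)$. Then for any triple $T\not\subset\Sigma$, the terms of $R$ with $T(m_i)=T$ add up to a multiple of $[1]$.
\end{lem}

\begin{proof}
Let $T=\{p,q,r\}$. Among the terms with $T(m_i)=T$, let $n_p$ be the total coefficient of those with $m_i(p)=1$, and define $n_q$ and $n_r$ likewise. Up to sign, the divisor symbol of all the terms attached to $T$ is
\[
(p\wedge q+q\wedge r+r\wedge p)\otimes\bigl(n_p(q-r)+n_q(r-p)+n_r(p-q)\bigr).
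\]
No other triple contributes to $(q\wedge r)\otimes p$ or to its cyclic permutations. So $n_p=n_q=n_r$, and the three-term relation finishes the proof.
\end{proof}

\begin{lem} \label{lem two}
If $f\in F(t)$ has degree two, then $[f]$ is congruent modulo $\cQ(F(t))$ to a linear combination of elements $[m]$ with $\deg m\le1$.
\end{lem}

\begin{proof}
Write $f=\gamma(u^2)$, where $u\in F(t)$ has degree one and $\gamma\in\mathrm{PGL}_2(F)$. Then $f$ is a cross-ratio of $u^2$ and three points of $\p^1(F)$. By the definition of $\lambda$, the three-term relation and the identity $\lambda(A,A,B,X)=[(X-A)/(B-A)]$, the element $[f]$ is a combination of constants and of elements $\lambda(u^2,a^2,b^2,c^2)$ with $a,b,c\in F$. Modulo $\cQ(F(t))$, the latter equal $\frac12\sum\lambda(\pm u,\pm a,\pm b,\pm c)$, in which all arguments have degree at most one.
\end{proof}

\subsection{Lowering the degree}

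\begin{lem} \label{lem line}
Let $\Omega$ be an algebraically closed field of characteristic zero, and let $x,y\in\Omega^4$ be non-constant words. Put
\[
Z=\{0\}\cup\Bigl\{\frac{x_i-x_j}{y_i-y_j}:\ y_i\ne y_j\Bigr\}.
\]
Then $\lambda(x)-\lambda(y)$ is congruent modulo $\cQ(\Omega)$ to a linear combination of the $\lambda(z)$, $z\in Z^4$.
\end{lem}

\begin{proof}
Consider $R=\lambda(x-sy)\in\cP(\Omega(s))$. Its specialisations at $s=0$ and $s=\infty$ are $\lambda(x)$ and $\lambda(y)$. Each non-constant argument $f$ in $R$ has degree at most two, and both $f$ and $1-f$ are, up to sign, ratios of products of the functions $x_i-x_j-s(y_i-y_j)$. So the divisor symbol of $R$ involves only points of $Z\cup\{\infty\}$.

Duplication relations have zero symbol. By Lemmas \ref{lem two} and \ref{lem one}, $R$ is therefore congruent modulo $\cQ(\Omega(s))$ to a constant plus a combination of elements $[m]$ with $\deg m=1$ and $T(m)\subset Z\cup\{\infty\}$. Specialise at $0$ and $\infty$, using Lemma~\ref{lem Sp Q}, and subtract. This expresses $\lambda(x)-\lambda(y)$ modulo $\cQ(\Omega)$ through $[1]$ and cross-ratios of points of $Z\cup\{\infty\}$. The element $[1]$ and the cross-ratios involving $\infty$ have the form $\lambda(z,z,z',z'')$ with letters in $Z$. The other cross-ratios are then in the required span by the definition of $\lambda$.
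\end{proof}

\begin{thm} \label{thm three}
For an algebraically closed field $F$ of characteristic zero, $\pi$ induces an isomorphism $\cP(F)/\cQ(F)\cong\cL_3(F)$.
\end{thm}

\begin{proof}
Let $\Omega$ be an algebraic closure of $F(t)$. For $d\geq1$, let $\cC_d\subset\cP(\Omega)$ be spanned by $\cQ(\Omega)$ and the elements $\lambda(x)$ whose four letters are polynomials in $F[t]$ of degree at most $d$. We first show that $\cC_d=\cC_{d-1}$ for $d\ge2$.

Let $x$ be such a word, not constant. Choose $t_0\in F$ at which distinct letters of $x$ take distinct values, and apply Lemma~\ref{lem line} with $y=x(t_0)$. This reduces us to a word $z$ each of whose letters is either $0$ or a polynomial of degree at most $d$ with value $1$ at $t_0$. If no letter is $0$, the substitution $z_i\mapsto(z_i-1)/(t-t_0)$ shows that $\lambda(z)\in\cC_{d-1}$. If all letters are $0$ there is nothing to prove. In the remaining case, put
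\[
y_i=\begin{cases}
0&\text{if }z_i=0,\\
1&\text{if }z_i\ne0\text{ and }\deg z_i<d,\\
(t-e_i)/(t_0-e_i)&\text{if }\deg z_i=d,\text{ where }e_i\text{ is a root of }z_i.
\end{cases}
\]
Then $\lambda(y)\in\cC_1$. If $z_i\ne0$, the ratio $z_i/y_i$ is a polynomial of degree less than $d$. If $z_i,z_j\ne0$ and $y_i\ne y_j$, then $y_i-y_j$ is a constant multiple of $t-t_0$, so $(z_i-z_j)/(y_i-y_j)$ is also such a polynomial. Lemma~\ref{lem line}, applied to $z$ and $y$, gives $\lambda(z)\in\cC_{d-1}$.

Since $[p/q]=\lambda(0,0,q,p)$, the image of $\cP(F(t))$ in $\cP(\Omega)$ lies in $\cC_1$. By Lemma~\ref{lem two}, any element of $\cP(F(t))$ is thus congruent modulo $\cQ(\Omega)$ to a combination of elements $[m]$ with $m\in F(t)$ and $\deg m\le1$. If its symbol vanishes, Lemma~\ref{lem one} with $\Sigma=\emptyset$ shows that it is congruent to an element of $\cP(F)$. Each valuation of $F(t)$ over $F$ extends to $\Omega$ with residue field $F$. So, by Lemma~\ref{lem Sp Q}, all specialisations of such an element agree modulo $\cQ(F)$.

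Finally, $\lambda\colon\cA_3(F)\to\cP(F)$ is onto and $\pi\lambda=\Cor$. Hence $\pi$ is onto, and by \eqref{relations} its kernel is spanned by the elements $\Sp_a\lambda(R)-\Sp_b\lambda(R)$, where $R\in\cA_3(F(t))$ has zero cobracket. For such $R$ the symbol of $\lambda(R)$ vanishes, so these elements lie in $\cQ(F)$.
\end{proof}

\section{Correlators in terms of the function $h$} \label{normal}

Fix $k\ge2$ and $n=2k+1$. We use the following consequence of Rudenko's formula for correlators in terms of quadrangular polylogarithms and of his quadrangulation formula \cite[Section 5 and Theorem 1.2]{Rud23}. For these formulas in the coalgebra $\cL$, see \cite{MR22} and \cite[Section 3]{Cha24}.

\begin{thm}[Rudenko] \label{thm Rud}
Let $t_0,\dots,t_n$ be independent variables. In $\cL_n(\Q(t_0,\dots,t_n))$, the correlator $\Cor(t_0,\dots,t_n)$ is congruent modulo $\cD_{k-1}$ to a linear combination of elements $g(c_1,\dots,c_k)$, in which each $c_j$ is either $1$ or a cross-ratio of four of the points $t_0,\dots,t_n,\infty$.
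\end{thm}

Let $M$ be the quotient of $\cL_n(F)$ by $\cD_{k-1}\cL_n(F)$ and the elements (a), (b), (c) of Theorem~\ref{main 2}. Thanks to (b), (c) and the parity of $h$, there is a linear map
\[
H\colon\cP(F)\otimes\cL_2(F)^{\otimes(k-1)}\to M,\qquad[x_1]\otimes\{x_2\}\otimes\dots\otimes\{x_k\}\mapsto h(x_1;x_2,\dots,x_k).
\]
Over any field $K$, we lift the iterated cobracket to
\[
\tD=(\lambda\otimes1)\partial^{k-1}\colon\cA_n(K)\to\cP(K)\otimes\cL_2(K)^{\otimes(k-1)}.
\]
By Lemma~\ref{lem lambda}, this map commutes with the maps $\Sp_a$, and $(\pi\otimes1)\tD w=\Delta\Cor(w)$.

\begin{pro} \label{pro normal}
For every word $w$ of weight $n$ over $F$, we have $\Cor(w)=H(\tD w)$ in $M$.
\end{pro}

\begin{proof}
Call a word \emph{basic} if it contains $k+1$ consecutive zeros. The identity holds for basic words. Indeed, if there are at least $k+2$ zeros, both sides vanish by Lemma~\ref{lem zeros}. Otherwise, by \eqref{formula}, the difference of the two sides is an element (a). The identity is also trivial for constant words.

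Let $K=\Q(t_0,\dots,t_n)$, and let $\cP'\subset\cP(K)$ be spanned by $[1]$ and the cross-ratios of $t_0,\dots,t_n,\infty$. The map $\pi$ is injective on $\cP'$. To see this, take an element of the kernel. Its symbol vanishes, so Lemma~\ref{lem one} with $\Sigma=\emptyset$, applied to each variable in turn, shows that it is a multiple of $[1]$. But $\pi[1]\ne0$.

By Theorem~\ref{thm Rud}, there is a combination $v$ of basic words such that $u=(t_0,\dots,t_n)-v$ satisfies $\Cor(u)\in\cD_{k-1}$. By \eqref{formula} and the shape of the arguments $c_j$, we also have $\tD u\in\cP'\otimes\cL_2(K)^{\otimes(k-1)}$. Since $(\pi\otimes1)\tD u=\Delta\Cor(u)=0$, it follows that $\tD u=0$.

Now let $w$ be non-constant. Extend scalars to $F(t_0,\dots,t_n)$ and specialise the variables, one after another, to the letters of $w$. Basic words remain basic, so $u$ becomes $\bar u=w-\bar v$ with $\bar v$ a combination of basic words. We still have $\Cor(\bar u)\in\cD_{k-1}$ and $\tD\bar u=0$. Hence the identity holds for $\bar u$ and for $\bar v$, and so for $w$.
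\end{proof}

\section{Using the duplication formula} \label{dup}

We now show that $H$ does not see the relations of the trilogarithm.

\begin{pro} \label{pro key}
The map $H$ vanishes on $\cQ(F)\otimes\cL_2(F)^{\otimes(k-1)}$.
\end{pro}

\subsection{The relation}

Apply Proposition~\ref{pro normal} to both sides of the identity $\Cor(\sq^*w)=\Cor(w)$ in weight $n$. By \eqref{commute} we obtain
\[
H\bigl((\rho\otimes1)\partial^{k-1}w\bigr)=0\qquad(w\in\cW_n(F)).
\]
Fix $\gamma\in\mathrm{PGL}_2(F)$ and replace $w$ with $\gamma_*w$. By \eqref{commute} again, the same relation holds with $\mu=\rho\circ\gamma_*$ in place of $\rho$.

The identities \eqref{dihedral} for $\rho$ extend multilinearly to divisors. The second one gives $\mu(0,0,0,y)=0$, so Lemma~\ref{lem zeros} applies to $\mu$. The first one shows that $\theta(u,v)=\mu(0,0,u,v)$ is symmetric in $u$ and $v$. For $y_0,\dots,y_k\in F^\times$ and $x_j=y_j/y_{j-1}$, we conclude that
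\begin{multline} \label{key relation}
\sum_{j=1}^k(-1)^{j}H\Bigl(\theta(y_{j-1},y_j)\otimes\Bigl(\bigl(\{x_{j-1}\}\otimes\dots\otimes\{x_1\}\bigr)\\
\shuffle\bigl(\{x_{j+1}\}\otimes\dots\otimes\{x_k\}\bigr)\Bigr)\Bigr)=0.
\end{multline}

\subsection{Varying the parameters}

Fix $x_2,\dots,x_k\in F^\times$, write $\xi=\{x_2\}\otimes\dots\otimes\{x_k\}$, and define
\[
G(u,q)=H\bigl(\theta(uq,u)\otimes\xi\bigr)\in M\qquad(u,q\in F^\times).
\]

\begin{lem} \label{lem G}
The function $G$ is identically zero.
\end{lem}

\begin{proof}
Take $y_0=uq$ and $y_1=u$ in \eqref{key relation}. The first term is $-G(u,q)$. The other terms depend on $q$ only through the tensor factor $\{x_1\}=-\{q\}$. So for fixed $u$, the function $q\mapsto G(u,q)$ is a linear function of $\{q\}\in\cL_2(F)$. In particular,
\begin{equation} \label{G linear}
G(u,q^{-1})=-G(u,q),\qquad G(u,q^2)=2G(u,q)+2G(u,-q).
\end{equation}
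The symmetry of $\theta$ gives $G(u,q)=G(uq,q^{-1})$, and therefore
\begin{equation} \label{G shift}
G(uq,q)=-G(u,q).
\end{equation}
Replace $u$ with $uq^2$ in the second identity of \eqref{G linear}. The left-hand side changes sign, by \eqref{G shift} for $q^2$. The right-hand side is unchanged, by \eqref{G shift} applied twice for $q$ and twice for $-q$. Hence $G(u,q^2)=0$, and every element of $F^\times$ is a square.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{pro key}}]
Put $f(w)=H(\rho(w)\otimes\xi)$ for $w\in\cW_3(F)$. This map satisfies \eqref{dihedral}. By Lemma~\ref{lem G}, it vanishes on $\gamma_*(0,0,u,v)$ for all $\gamma$ and all $u,v\in F^\times$.

Taking $\gamma$ affine, we get $f(A,A,U,V)=0$ for $U,V\ne A$. By \eqref{dihedral}, we have $f(A,U,A,V)=-2f(A,A,U,V)$, and $f$ vanishes when three letters are equal. So $f$ vanishes on every word with a repeated letter.

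Now let $A,B,U,V\in F$ be distinct. Choose $\gamma$ with $\gamma0=A$ and $\gamma\infty=B$, and let $u=\gamma^{-1}U$ and $v=\gamma^{-1}V$. Modulo words with a repeated letter,
\[
\gamma_*(0,0,u,v)\equiv-(A,B,U,V)-(B,A,U,V).
\]
By \eqref{dihedral}, the value of $f$ on the right-hand side is $f(A,U,B,V)$. Hence $f=0$. The tensors $\xi$ span $\cL_2(F)^{\otimes(k-1)}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main 2}}]
We saw at the end of Section~\ref{cor} that $\Delta$ factors through $M$. By Proposition~\ref{pro key} and Theorem~\ref{thm three}, we can write $H=\overline H\circ(\pi\otimes1)$ for some linear map $\overline H\colon\cL_3(F)\otimes\cL_2(F)^{\otimes(k-1)}\to M$. Proposition~\ref{pro normal} then says that $\overline H\circ\Delta$ is the identity of $M$. So $\Delta$ is injective on $M$.
\end{proof}

\section{Specialising to weight $5$} \label{five}

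Let $k=2$. In this section we compute modulo $\cD_1\cL_5(F)$, which is the span of the values of $\Li_5$. We show that the elements (a) vanish, and that the elements (b) are combinations of the elements (c).

\subsection{The elements (a)}

Lemma~\ref{lem subst} for $\gamma(x)=1/x$ gives $g(x^{-1},y^{-1})=-g(x,y)$, since the other words in the expansion have at least four zeros. Reversal of the letters gives $g(x,y)=g(y^{-1},x^{-1})$, so $g$ is antisymmetric. By the first identity, $g(x,y)$ is the sum of its part which is even in $x$ and odd in $y$ under inversion, and its part which is odd in $x$ and even in $y$. These are $-h(x;y)$ and $h(y;x)$. Thus the elements (a) vanish.

Put $\Gamma(x,y)=\Cor(0,0,0,x,1,y)$, and extend it bilinearly to divisors. It vanishes if $x$ or $y$ is $0$ or $\infty$. Otherwise
\begin{equation} \label{Gamma}
\Gamma(x,y)=g(x^{-1},y)=-h(x;y)-h(y;x).
\end{equation}
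Since $I_{4,1}(x,y)=\Cor(x,0,0,0,y,1)-\Cor(0,x,0,0,0,y)$, we have $I_{4,1}(x,y)=\Gamma(y,x)$ and $I_{4,1}^+(x,y)=-h(y;x)$. So the elements (c) are, up to sign, the sums \eqref{five sum}.

\subsection{The elements (b)}

The three-term relation for $I^+_{4,1}$ is part of \cite[Theorem 20]{CGR19}. Here is a short proof, inside $\cL_5(F)$, of the weaker statement that we need.

Let $\tau(x)=1/(1-x)$, which permutes $0,1,\infty$ cyclically. Put $\alpha_0=(0)-(\infty)$ and $\alpha_i=\tau^i\alpha_0$ for $i\in\Z/3\Z$. These three divisors add up to zero and span a plane $V$. Fix divisors $a$ and $b$ of degree zero, and consider the quartic form
\[
\varphi(\alpha)=\Cor(a,\alpha,\alpha,\alpha,\alpha,b)\qquad(\alpha\in V)
\]
with values in $\cL_5/\cD_1\cL_5$. It vanishes at $\alpha_0$, and by \eqref{PGL} also at $\alpha_1$ and $\alpha_2$. Hence $\varphi=p\,\ell$, where $\ell$ is linear and $p$ is a $\tau$-invariant rational cubic form vanishing at the $\alpha_i$. The derivative of $p$ at $\alpha_i$ in the direction $\alpha_{i+1}$ does not depend on $i$, and $\sum_i\ell(\alpha_i)=0$. Therefore
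\begin{equation} \label{dphi}
\sum_{i\in\Z/3\Z}d\varphi_{\alpha_i}(\alpha_{i+1})=0.
\end{equation}

For $\alpha,\beta\in V$ and $i+j=3$, put $W_{i,j}=\Cor(a,\beta\shuffle\alpha^i,b,\alpha^j)$, where $\alpha^i$ is a string of $i$ letters $\alpha$. Inserting a letter $\alpha$ by means of \eqref{shuffle} gives $(i+1)W_{i+1,j}+(j+1)W_{i,j+1}=0$ for $i+j=2$. So
\[
d\varphi_\alpha(\beta)=W_{3,0}=-W_{0,3}=-\Cor(\alpha,\alpha,\alpha,a,\beta,b).
\]
As $\alpha_1=(1)-(0)$, the invariance \eqref{PGL} turns \eqref{dphi} into $\sum_i\Gamma(\tau^ia,\tau^ib)=0$. With $a=(x)-(\infty)$ and $b=(y)-(\infty)$, where $x,y\ne0,1$, this reads
\[
\sum_{i\in\Z/3\Z}\Gamma(\tau^ix,\tau^iy)-\Gamma(1,\tau^2y)-\Gamma(\tau^2x,1)+\Gamma(1,1)=0.
\]

Now work also modulo the elements (c). Then $h(x;y)$ depends on $y$ only through $\{y\}$, and $\{\tau y\}=\{y\}$. Write $S(x)$ for the formal sum $(x)+(\tau x)+(\tau^2x)-(1)$. By \eqref{Gamma}, the last identity becomes
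\[
h(S(x);y)+h(S(y);x)=0.
\]
Under $x\mapsto x^{-1}$ the first term is invariant and the second changes sign. So $h(S(x);y)=0$, and this is the element (b). For $y=1$ that element is zero by parity.

Theorem~\ref{main 1} now follows from Theorem~\ref{main 2}. Since $\cL_5=\cD_2\cL_5$ by Theorem~\ref{thm Rud}, the depth conjecture in weight $5$ is the equality $\ker\Delta=\cD_1\cL_5$. Together with \eqref{Delta h}, this gives Corollary~\ref{main cor}.

\section{Conclusion}

Theorem~\ref{main 1} leaves a single identity to be found in weight $5$. If the sum \eqref{five sum} for $(a_0,\dots,a_4)=(\infty,0,1,u,v)$ can be written through $\Li_5$ over $\Q(u,v,y)$, then specialisation gives the depth conjecture in weight $5$ over every algebraically closed field of characteristic zero. No separate reduction has to be found for Kummer's relation, the $22$-term relation, or any other relation of the trilogarithm.

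Our method does not produce that identity. We used the five-term relation to define the map $H$, and again to separate the variable $q$ in Lemma~\ref{lem G}, and we do not know how to avoid it in either place. Nor do we know whether the trilogarithm relations for $I_{4,1}^+$ imply the five-term relation.

\medskip
In weight $2k+1$ with $k\ge3$, the elements (a) and (b) play the role that the higher Zagier formulas of \cite{MR22,Cha24} play in even weight. We do not know whether they are consequences of (c), as they are for $k=2$. A positive answer would reduce the depth conjecture in the top depth of every odd weight to five-term relations alone.

\end{document}
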